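\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hop}{\mathbb{H}}
\newcommand{\Sop}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Creation operators and the limits of cancellation:\\
one ascent encodes every signed count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jing's creation operators attach a symmetric function $H_\alpha$ to each
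composition $\alpha$. When $\alpha$ has no ascents, the Schur expansion of
$H_\alpha$ is given by the positive charge formula. For general $\alpha$,
Loehr and Warrington gave a signed formula in terms of abacus-histories. We
prove that a single ascent makes these expansions universal: every signed
counting function (every function in $\GapP$) is equal to a coefficient of
$H_\alpha$, where $\alpha$ has one ascent, has polynomial size, and is found in
polynomial time. It follows that $H_\alpha$ and the related functions
$C_\alpha$ and $B_\alpha$ have cancellation-free Schur expansions if and only if
$\UP=\PP$. In particular, unless the polynomial hierarchy collapses, no
efficient involution removes all cancellation from abacus-histories. For binary
input we also find the exact threshold for the height of the ascents.
\end{abstract}

\section{Introduction}

Creation operators build the Hall--Littlewood polynomials one part at a time,
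and they accept those parts in any order. Write $\Sop_m$ for Bernstein's
operators and $\Hop_m$ for Jing's operators~\cite{Jing}, which act on a symmetric
function $P$ by
\begin{equation}\label{eq:ops}
 \Sop_m(P)=\sum_{c\geq 0}(-1)^c h_{m+c}\,e_c^{\perp}(P),\qquad
 \Hop_m(P)=\sum_{c\geq 0}q^c\,\Sop_{m+c}(h_c^{\perp}(P)).
\end{equation}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_L)$, put
\[
 H_\alpha=\Hop_{\alpha_1}\circ\cdots\circ\Hop_{\alpha_L}(1)
 =\sum_\lambda K_{\lambda,\alpha}(q)\,s_\lambda,\qquad
 K_{\lambda,\alpha}(q)=\sum_{d\geq0}c(\alpha,\lambda,d)\,q^d.
\]
The functions $C_\alpha$ and $B_\alpha$ of Haglund, Morse, and
Zabrocki~\cite{HMZ} carry the same coefficients, since
\begin{equation}\label{eq:CB}
 C_\alpha=(-1/q)^{|\alpha|-L}\,H_\alpha|_{q\to1/q},\qquad
 B_\alpha=\omega H_{(\alpha_L,\ldots,\alpha_1)}.
\end{equation}
They are central to the study of the nabla operator; see~\cite{QZ} for a recent
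application.

An \emph{ascent} of $\alpha$ is an index $i$ with $\alpha_i<\alpha_{i+1}$. If
there are none, then $K_{\lambda,\alpha}(q)$ is a Kostka--Foulkes polynomial, and
Lascoux and Sch\"utzenberger~\cite{LS} showed that $c(\alpha,\lambda,d)$ counts
tableaux of charge $d$. In general, both signs occur. Loehr and
Warrington~\cite{LW} expressed $c(\alpha,\lambda,d)$ as a signed count of
\emph{abacus-histories}, and they used an involution to cancel the negative
objects when $\alpha$ is a partition with three parts. One would like to finish
the cancellation for every $\alpha$, so that the surviving objects of a given
shape and degree all have the same sign.

Our aim is to determine how far beyond partitions such a formula can extend. The
main result (Theorem~\ref{thm:main}) says that one ascent already contains all of
signed enumeration. For any difference $F$ of two $\shP$ counting functions, a
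polynomial-time algorithm converts an input $\xi$ into a triple
$(\alpha,\lambda,d)$, written in unary, such that $\alpha$ has exactly one ascent and
\begin{equation}\label{eq:universal}
 K_{\lambda,\alpha}(q)=F(\xi)\,q^d+(\text{terms of higher degree}).
\end{equation}
This statement is unconditional. It applies, for instance, to Kronecker
coefficients~\cite{BI} and plethysm coefficients~\cite{FI}. So a
cancellation-free rule for concatenations of two partitions would contain
positive rules for both. In fact, such a rule exists if and only if $\UP=\PP$, an
equality that implies $\NP=\coNP$.

Two further theorems restrict the data in other ways. With no limit on the
ascents, $\lambda$ can be taken to be a rectangle (Theorem~\ref{thm:rect}), which
transfers universality to the Hall--Littlewood expansion of $H_\alpha$. With
binary input, we can require one ascent and also $\alpha_j\leq\alpha_i+2$ for all
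$i<j$ (Theorem~\ref{thm:two}). If $2$ is replaced by $1$, a positive rule exists.

The closest earlier work on these expansions is~\cite{LW}, together with the
formulas of Remmel and Yoo~\cite{RY}. The $K_{\lambda,\alpha}(q)$ are also
Lusztig's $q$-analogues of weight multiplicity at arbitrary weights, whose
positivity was studied by Broer~\cite{Broer} and Panyushev~\cite{Pan}. On the
complexity side, Narayanan~\cite{Nar} proved that Kostka numbers are
$\shP$-complete for binary input. Hardness of that kind is compatible with a
positive rule. The strategy of excluding a rule through a collapse of complexity
classes follows Ikenmeyer, Pak, and Panova~\cite{IPP}, who applied it to
characters of symmetric groups; see also~\cite{Pak}.

Section~\ref{sec:alg} collects the identities and counting classes that we need.
Section~\ref{sec:lowest} computes the contribution of the bead motions with the
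fewest west steps. Section~\ref{sec:univ} proves the universality theorems and
applies them to cancellation-free formulas. An appendix contains a standard
encoding of circuits by exact covers.

\section{Algebraic Background}\label{sec:alg}

We use the notation of~\cite{Mac} for symmetric functions, with $h_k=0$ for $k<0$.

\subsection{Schur Coefficients and Bead Motions}

For every integer sequence $\beta$, the function
$S_\beta=\Sop_{\beta_1}\circ\cdots\circ\Sop_{\beta_L}(1)$ is the Jacobi--Trudi
determinant $\det(h_{\beta_i+j-i})$; see \cite[I.5, Ex.~29]{Mac}. The map
$\sum_c z^ch_c^{\perp}$ is a ring homomorphism taking $h_k$ to
$\sum_c z^ch_{k-c}$. Expanding the determinant row by row gives
$h_c^\perp S_\beta=\sum_g S_{\beta-g}$, summed over nonnegative vectors $g$ with sum $c$.

Now iterate~\eqref{eq:ops} and sort the rows of each resulting determinant. Only
partitions $\lambda$ with at most $L$ parts appear. Setting $a_i=\alpha_i+L-i$ and
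$\ell_i=\lambda_i+L-i$, we obtain the familiar raising operator formula
\begin{equation}\label{eq:K}
 K_{\lambda,\alpha}(q)=\sum_{w\in S_L}\sgn(w)\sum_{\gamma}q^{|\gamma|}.
\end{equation}
Here $\gamma=(\gamma_{ij})_{1\leq i<j\leq L}$ is an array of nonnegative integers
with total $|\gamma|$, subject to
\begin{equation}\label{eq:flow}
 \sum_{j>i}\gamma_{ij}-\sum_{j<i}\gamma_{ji}=\ell_{w(i)}-a_i\qquad(1\leq i\leq L).
\end{equation}
In the language of~\cite{LW}, the operator $\Hop_{\alpha_i}$ creates bead $i$, whose
default position is $a_i$. At that moment each older bead $j>i$ takes $\gamma_{ij}$
steps west, and bead $i$ is displaced east by the total. Unlike the beads in an
abacus-history, the beads in~\eqref{eq:K} may pass through each other. We call
$a_i$ the \emph{start} of bead $i$, and we call $\ell_1>\cdots>\ell_L$ the \emph{targets}.

\begin{lemma}\label{lem:factor}
If $\lambda_1+\cdots+\lambda_k=\alpha_1+\cdots+\alpha_k$, then
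\[
 K_{\lambda,\alpha}=K_{(\lambda_1,\ldots,\lambda_k),(\alpha_1,\ldots,\alpha_k)}\,
 K_{(\lambda_{k+1},\ldots,\lambda_L),(\alpha_{k+1},\ldots,\alpha_L)}.
\]
\end{lemma}
\begin{proof}
Add~\eqref{eq:flow} over $i\leq k$. The left side is
$\sum_{i\leq k<j}\gamma_{ij}\geq0$. The right side is at most $0$, with equality
only if $w$ preserves $\{1,\ldots,k\}$. So both $w$ and $\gamma$ split into two
independent pieces.
\end{proof}

\subsection{Counting Classes}

A function is in $\shP$ if it counts the strings, of length polynomial in the
input, that pass a polynomial-time test. The class $\GapP$ consists of the
differences of two such functions~\cite{FFK}. As $F$ ranges over $\GapP$, the sets
$\{\xi:F(\xi)>0\}$ form the class $\PP$, and the sets $\{\xi:F(\xi)=0\}$ form the class
$\CeP$. A set is in $\UP$ if its indicator function is in $\shP$. We have
$\UP\subseteq\NP\subseteq\PP$, and $\PP$ is closed under complements. So $\NP=\PP$
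implies $\NP=\coNP$, which collapses the polynomial hierarchy.

The integers in $(\alpha,\lambda,d)$ may be written in unary or in binary. A
hardness statement is stronger in unary, since then $|\alpha|$ itself is
polynomially bounded. In either encoding, \eqref{eq:K} shows that $c\in\GapP$.

Write $F^+=\max(F,0)$. We say that $c$ has a \emph{cancellation-free formula} on a
class of compositions if $c^+$ and $(-c)^+$ are in $\shP$ on that class. For
example, consider a polynomial-time sign-reversing involution on abacus-histories
that preserves $\lambda$ and $d$. If its fixed points have a single sign for each
$(\alpha,\lambda,d)$, then it yields a cancellation-free formula.

Our reductions begin with the following function. A \emph{set system} is a list
$\mathcal{T}=(T_1,\ldots,T_r)$ of nonempty sets with union $\{1,\ldots,m\}$, where
$r\geq1$. An \emph{exact cover} is a set $J\subseteq\{1,\ldots,r\}$ such that each
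element lies in $T_k$ for exactly one $k\in J$. Put
\[
 \cov(\mathcal{T})=\sum_{\text{exact covers }J}(-1)^{|J|}.
\]
The next lemma is proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:cover}
For each $F\in\GapP$, a polynomial-time algorithm converts $\xi$ into a set system
$\mathcal{T}$ with $\cov(\mathcal{T})=F(\xi)$.
\end{lemma}

\subsection{Commutation Rules and the Positive Case}\label{subsec:positive}

Jing's relation~\cite{Jing} (see also \cite[Prop.~3.2]{HMZ}) is
\[
 \Hop_m\Hop_n-q\Hop_n\Hop_m=q\Hop_{m+1}\Hop_{n-1}-\Hop_{n-1}\Hop_{m+1}.
\]
Taking $n=m+1$ and $n=m+2$ gives
\begin{equation}\label{eq:comm}
 \Hop_m\Hop_{m+1}=q\Hop_{m+1}\Hop_m,\qquad
 \Hop_m\Hop_{m+2}=q\Hop_{m+2}\Hop_m+(q-1)\Hop_{m+1}^2.
\end{equation}

Suppose that $\alpha_j\leq\alpha_i+1$ for all $i<j$, which is the condition in
Broer's vanishing theorem~\cite{Broer}. Sorting $\alpha$ with the first rule
in~\eqref{eq:comm} shows that $H_\alpha$ is a power of $q$ times $H_\mu$, where $\mu$
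is the decreasing rearrangement of $\alpha$. The charge formula therefore puts $c$
in $\shP$ on this class.

The same is true for binary input. Record a tableau by the multiplicity of each
letter in each row. The standard subwords used to compute charge visit the same
(row, letter) pairs until one of these multiplicities is exhausted. So they can be
processed in at most $L^2$ batches.

\section{Combinatorial Analysis of Lowest Terms}\label{sec:lowest}

\subsection{Layouts and Zones}

A \emph{layout} is a list of integer starts $a_1,\ldots,a_L$ together with integer
targets $\ell_1>\cdots>\ell_L$ having the same sum. Formula~\eqref{eq:K} assigns it
a polynomial $K(q)$, which is unchanged when all positions are translated.
Translate so that the least position is $0$, and set
\[
 \alpha_i=a_i+i,\qquad \lambda_i=\ell_i+i.
\]
Then $\alpha$ is a composition, $\lambda$ is a partition, and
$K=K_{\lambda,\alpha}$. The ascents of $\alpha$ are the indices with
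$a_i\leq a_{i+1}$. The shape $\lambda$ is a rectangle when the targets are consecutive.

We will use layouts whose starts and targets are covered by disjoint intervals of
positions, called \emph{zones}. A bead belongs to the zone containing its start,
and each zone is required to have as many beads as targets. Each zone is also
declared \emph{eastbound} or \emph{westbound}. In an eastbound zone, there must be a
bijection from beads to targets that moves no bead west. In a westbound zone,
there must be one that moves no bead east. Let $d$ be the sum of the targets minus
the sum of the starts, taken over all eastbound zones.

Give each eastbound bead $i$ a variable $x_i$. We say that a westbound bead $j$
\emph{sees} the alphabet $X_j=\{x_i: i<j,\ i\text{ eastbound}\}$. For an eastbound or
westbound zone $Z$, respectively, define
\[
 E_Z=\det\bigl(x_i^{\,t-a_i}\bigr),\qquad W_Z=\det\bigl(h_{a_j-t}(X_j)\bigr).
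\]
The rows are the beads of $Z$ in increasing order of index, and the columns are
its targets $t$ in decreasing order. In $E_Z$, an entry with negative exponent is
replaced by $0$. Let $\epsilon$ be the sign of the permutation $w$ given by the
diagonals of all these matrices. Finally, let $(\cdot\,,\cdot)$ be the bilinear form
on polynomials for which the monomials are orthonormal.

\begin{lemma}\label{lem:lowest}
For a layout with zones,
\[
 K(q)=\epsilon\Bigl(\prod_{Z\text{ eastbound}}E_Z,\ \prod_{Z\text{ westbound}}W_Z\Bigr)q^d
 +(\text{terms of higher degree}).
\]
\end{lemma}
\begin{proof}
Take a term $(w,\gamma)$ of~\eqref{eq:K}, and let $\delta_i=\ell_{w(i)}-a_i$.
By~\eqref{eq:flow},
\begin{equation}\label{eq:bound}
 |\gamma|=\sum_i\sum_{j>i}\gamma_{ij}\geq\sum_i\delta_i^+.
\end{equation}
Call the gap between two consecutive positions a \emph{cut}, and imagine that each
bead travels straight from its start to its target. Then $\sum_i\delta_i^+$ is the
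number of eastward crossings of cuts. At a cut $z$, the number $n_z$ of eastward
crossings minus westward crossings does not depend on $w$. Hence
$\sum_i\delta_i^+\geq\sum_z n_z^+$, with equality exactly when no cut is crossed in
both directions.

Call $w$ \emph{direct} if it keeps each bead in its zone and moves no bead against
the direction of that zone. A direct $w$ exists by assumption. It shows that
$n_z\geq0$ inside eastbound zones, that $n_z\leq0$ inside westbound zones, that
$n_z=0$ at all other cuts, and that $\sum_z n_z^+=d$. Thus $\sum_i\delta_i^+\geq d$ for
every $w$, with equality if and only if $w$ is direct.

Fix a direct $w$. Equality holds in~\eqref{eq:bound} exactly when $\gamma$ has row
sums $\delta_i^+$, in which case its column sums are $(-\delta_j)^+$. The number of
these arrays is the coefficient of $\prod_{i\text{ eastbound}}x_i^{\delta_i}$ in
$\prod_{j\text{ westbound}}h_{-\delta_j}(X_j)$. Summing over direct $w$, with signs,
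expands the determinants.
\end{proof}

We say that the layout \emph{realizes} the coefficient of $q^d$ in
Lemma~\ref{lem:lowest}. This integer may be zero.

\begin{example}
For $\alpha=(1,1,3)$ and $\lambda=(2,2,1)$, the starts are $(3,2,3)$ and the targets are
$4,3,1$. The zone $\{3,4\}$ is eastbound with $E=x_1-x_3$. The zone $\{1,2\}$ is
westbound with $W=x_1$. Since $d=1$ and $\epsilon=-1$, the layout realizes $-1$.
Indeed, \eqref{eq:comm} gives $K_{\lambda,\alpha}=q^3-q$.
\end{example}

Every sign $\pm$ in our constructions is computable in polynomial time, usually as
the sign of an explicit permutation. The next lemma lets us correct it.

\begin{lemma}\label{lem:sign}
Suppose a layout realizes $N$. By adding at most two beads, we obtain a layout
that realizes $-N$. If the starts form two strictly decreasing lists, one after the
other, this property can be preserved. So can the property that the zones fill an
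interval consisting entirely of targets.
\end{lemma}
\begin{proof}
Split the starts into two lists, of lengths $n_1$ and $n_2$. We may add a bead at
the end of the first list, whose start and target are both immediately west of all
zones. We may also add a bead at the beginning of the second list, whose start and
target are both immediately east of all zones. Each new bead forms a westbound zone
with $W=1$. The first addition multiplies $\epsilon$ by $(-1)^{n_2}$, the second by
$(-1)^{n_1}$, and the two together by $(-1)^{n_1+n_2+1}$. At least one of these three
factors is $-1$.
\end{proof}

\subsection{Zones that Produce Schur Polynomials}

Let $\kappa=(\kappa_1,\ldots,\kappa_n)$ be a partition, with zero parts allowed. On the
interval $\{0,\ldots,M\}$, where $M=\kappa_1+n-1$, mark the positions
\[
 \sigma_i=M-n+i,\qquad \rho_i=\sigma_i-\kappa_i\qquad(1\leq i\leq n).
\]
The \emph{plain zone} for $\kappa$ has beads starting at the $\sigma_i$ and targets at
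the $\rho_i$. The \emph{difference zone} for $\kappa$ has every position as a target. It
has $n$ \emph{main beads} starting at the $\sigma_i$, and one \emph{auxiliary bead}
starting at each position other than the $\rho_i$. Both zones are westbound, since
$\rho_i\leq\sigma_i$. They may be translated anywhere on the abacus.

\begin{lemma}\label{lem:zones}
If all beads of the plain zone see $X$, its determinant is $\pm s_\kappa(X)$. If the
auxiliary beads of the difference zone see $X$ and its main beads see $X\sqcup Y$,
its determinant is $\pm s_\kappa(Y)$.
\end{lemma}
\begin{proof}
Since $\sigma_i-\rho_j=\kappa_j+i-j$, the first claim is the Jacobi--Trudi formula. For
the second, use
\[
 h_{\sigma_i-t}(X\sqcup Y)=\sum_{p=0}^M h_{\sigma_i-p}(Y)\,h_{p-t}(X)
\]
to factor the matrix as $P\cdot(h_{p-t}(X))_{0\leq p,t\leq M}$. The second factor is
unitriangular. In $P$, the row of an auxiliary bead is the unit vector at its start.
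Deleting these rows and the corresponding columns leaves $(h_{\sigma_i-\rho_j}(Y))$.
\end{proof}

\subsection{Layouts with One Ascent}

With one ascent, we can form an alternating sum of products of two Kostka numbers.
Let $X=\{x_1,\ldots,x_n\}$ and $Y=\{y_1,\ldots,y_n\}$.

\begin{lemma}\label{lem:oneascent}
For $1\leq p\leq n$, let $f_p\neq0$ and $u_p,v_p\geq|f_p|$ be integers. Let $\kappa$ and
$\pi$ be partitions with at most $n$ parts, with $|\kappa|+|\pi|=\sum_p(u_p+v_p)$. Then a
layout with exactly one ascent realizes
\begin{equation}\label{eq:pairing}
 \Bigl(\prod_{p=1}^n x_p^{u_p}y_p^{v_p}\bigl(1-(x_p/y_p)^{f_p}\bigr),\
 s_\kappa(X)\,s_\pi(Y)\Bigr).
\end{equation}
It can be written down in unary in time polynomial in $|\kappa|+|\pi|$.
\end{lemma}
\begin{proof}
We color each bead red or blue. For each $p$, make an eastbound zone with targets
$z$ and $z+f_p$, a red bead starting at $z-u_p$, and a blue bead starting at
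$z+f_p-v_p$. Choose the offsets $z$ so that these zones are disjoint and adjacent.
Name the variables of the two beads $x_p$ and $y_p$. The determinant of this zone is
\[
 \pm\bigl(x_p^{u_p}y_p^{v_p}-x_p^{u_p+f_p}y_p^{v_p-f_p}\bigr).
\]
To the west of all these zones, place a plain zone for $\kappa$ with red beads. Next
to it, farther west, place a difference zone for $\pi$ with red auxiliary beads and
blue main beads. The hypothesis on $|\kappa|+|\pi|$ says that the starts and the targets
have the same sum.

Beads of one color have distinct starts. List the red beads by decreasing start,
followed by the blue beads by decreasing start. There is exactly one ascent, where
the color changes. The red westbound beads see $X$, and the blue westbound beads
see $X\sqcup Y$. Lemmas~\ref{lem:lowest} and~\ref{lem:zones} give~\eqref{eq:pairing} up to
sign, and Lemma~\ref{lem:sign} corrects the sign.
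\end{proof}

Suitable Schur polynomials come close to testing a system of linear equations. Call
a finite integer sequence \emph{admissible} if all of its initial partial sums are at
most $0$ and its total is $0$.

\begin{lemma}\label{lem:kostka}
Let $G_1,\ldots,G_s$ be nonempty sets partitioning $\{1,\ldots,n\}$. Let $b_1,\ldots,b_s$
and $Q\geq\max_k|b_k|$ be integers. There are a partition $\kappa$ with at most $n$
parts and integers $Q\leq u_p\leq s(n+1)Q$, with $|\kappa|=\sum_pu_p+\sum_kb_k$, having
the following property. For $z\in\Z^n$ with all $z_p\geq-Q$, put
$D_k=\sum_{p\in G_k}z_p-b_k$. Then the coefficient of $x^{u+z}$ in $s_\kappa(X)$ is $1$ if
$D=0$, and is $0$ if $D$ is not admissible.
\end{lemma}
\begin{proof}
Let $n_k=|G_k|$ and $R_k=(s-k)(n+1)Q$. Set $u_p=R_k+Q$ for $p\in G_k$. Form $\kappa$ by
concatenating, for $k=1,\ldots,s$, the lists
\[
 (R_k+n_kQ+b_k,\ R_k,\ \ldots,\ R_k)\qquad(n_k\text{ entries}).
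\]
This is a partition because $0\leq n_kQ+b_k\leq(n+1)Q$.

Order the letters so that $G_1<G_2<\cdots<G_s$. In a semistandard tableau, the
letters of $G_1\cup\cdots\cup G_k$ lie in the first $n_1+\cdots+n_k$ rows. For shape $\kappa$
and content $u+z$, this says that $D_1+\cdots+D_k\leq0$, with equality for $k=s$.

If $D=0$, then the letters of each $G_k$ fill exactly the $n_k$ rows of the $k$th list.
The first $R_k$ columns of those rows are forced. The remaining cells lie in one
row, and they contain $Q+z_p$ copies of each $p\in G_k$ in increasing order. This
describes exactly one tableau.
\end{proof}

\section{Universality of $H_\alpha$, $C_\alpha$, and $B_\alpha$}\label{sec:univ}

\subsection{Rectangular Shapes}

When many ascents are allowed, difference zones test equations exactly. This gives a
short first construction.

\begin{theorem}\label{thm:rect}
For each $F\in\GapP$, a polynomial-time algorithm converts $\xi$ into a unary triple
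$(\alpha,\lambda,d)$ satisfying~\eqref{eq:universal}, where $\lambda$ is a rectangle with
as many parts as $\alpha$.
\end{theorem}
\begin{proof}
Take a loopless graph with positive integer edge weights $k_e$ and nonnegative
integer vertex demands $b_v$, where $\sum k_e=\sum b_v$. We first realize the coefficient
of $\prod_v y_v^{b_v}$ in
\begin{equation}\label{eq:graph}
 \prod_{e=uv}\bigl(y_u^{k_e}-y_v^{k_e}\bigr).
\end{equation}
When all weights are $1$, this is the graph polynomial used by Alon and Tarsi~\cite{AT}.

Give each vertex $v$ a difference zone for the one-part partition $(b_v)$. Give each
edge $e$ an eastbound zone with targets $0,\ldots,k_e$. This zone has two \emph{active}
beads starting at $0$, one for each end of $e$, and \emph{idle} beads starting at
$1,\ldots,k_e-1$. Place all zones side by side, so that the targets are consecutive.
For each vertex in turn, list its auxiliary beads, then the active beads assigned
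to it, then its main bead. List the idle beads last.

By Lemma~\ref{lem:zones}, the zone of $v$ contributes $\pm h_{b_v}$ in the variables of
the active beads at $v$. No westbound bead sees an idle variable, so we may set the
idle variables to $0$ in Lemma~\ref{lem:lowest}. The zone of $e$ then contributes
$\pm(x^{k_e}-\tilde x^{k_e})$, where $x$ and $\tilde x$ are its active variables. The
pairing counts, with signs, the ways to assign each weight to one end of its edge so
that every demand is met. Up to sign, this is the required coefficient
of~\eqref{eq:graph}.

Now take the set system $\mathcal{T}$ of Lemma~\ref{lem:cover}. Use vertex variables
$y_k$ for the sets, $z_e$ for the elements, and one extra variable $z_0$. Let the
polynomial~\eqref{eq:graph} be
\[
 \prod_{k=1}^r\Bigl(\bigl(z_0^{|T_k|}-y_k^{|T_k|}\bigr)\prod_{e\in T_k}(y_k-z_e)\Bigr).
\]
Its coefficient of $\prod_k y_k^{|T_k|}$ is
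$\prod_k\bigl(z_0^{|T_k|}-\prod_{e\in T_k}(-z_e)\bigr)$. In this product, the coefficient of
$z_1\cdots z_m\,z_0^{\sum_k|T_k|-m}$ is $(-1)^m\cov(\mathcal{T})$. Lemma~\ref{lem:sign}
completes the proof.
\end{proof}

The $H_\mu$ indexed by partitions with at most $L$ parts are unitriangular to the
corresponding Schur functions. A rectangle $\lambda$ with $L$ rows is the least such
partition of its size in dominance order. Thus $K_{\lambda,\alpha}(q)$ in
Theorem~\ref{thm:rect} is also the coefficient of $H_\lambda$ in the Hall--Littlewood
expansion of $H_\alpha$.

\subsection{Compositions with One Ascent}

In~\eqref{eq:pairing}, each Schur polynomial imposes only the inequalities of
Lemma~\ref{lem:kostka}. Terms that satisfy these inequalities strictly would carry
Kostka numbers that we do not control. We therefore construct a system in which two
families of inequalities force each other to be equalities.

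Consider an integer matrix $A=(A_{tg})$ with row targets $b_t$, and call its nonzero
positions \emph{cells}. A set $I$ of cells has \emph{row defects} and \emph{column defects}
\[
 \Delta_t=\sum_{g:\,(t,g)\in I}A_{tg}-b_t,\qquad
 \Gamma_g=\sum_{t:\,(t,g)\in I}A_{tg},
\]
listed in increasing order of $t$ and of $g$. Call $I$ \emph{balanced} if all defects vanish.

\begin{lemma}\label{lem:rigid}
From a set system $\mathcal{T}$ one can compute, in unary and in polynomial time, a matrix
$\widehat A$ with no zero row or column and row targets $\widehat b_t$ with sum $0$, such that:
\begin{enumerate}
\item[(a)] the sum of $(-1)^{|I|}$ over balanced sets $I$ is $\cov(\mathcal{T})$;
\item[(b)] if the row defects and the column defects of $I$ are both admissible, then $I$
is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a matrix $A$ with property (a), and then perturb it. The rows are
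indexed by $-(m+r)\leq t\leq m+r$ and the columns by $2\leq g\leq 3r+1$. The set $T_k$ owns
three columns, whose entries are zero except as shown here:
\[
\begin{array}{l|ccc}
 & g=3k-1 & g=3k & g=3k+1\\ \hline
 t=\pm e\ \text{ for }e\in T_k & 3k & 1-3k & 0\\
 t=\pm(m+k) & 1 & -2 & 1\\
 t=0 & -6k|T_k|-2 & (6k-2)|T_k|+4 & -2
\end{array}
\]
Let $b_{\pm e}=1$ for $1\leq e\leq m$, let $b_0=-2m$, and let all other $b_t$ be $0$. For every
column $g$, every row $t$, and every $k$, we have
\begin{equation}\label{eq:moments}
 \sum_{t'}A_{t'g}=\sum_{t'}t'A_{t'g}=0,\qquad
 \sum_{g'=3k-1}^{3k+1}g'A_{tg'}=0.
\end{equation}
Also $\sum_tb_t=\sum_t t\,b_t=0$.

In each column, the nonzero entries outside row $0$ have a common sign, and the entry
in row $0$ is the negative of their sum. So $\Gamma_g=0$ exactly when $I$ contains all or
none of the cells of column $g$. Given this, $\Delta_{m+k}=0$ says that $I$ contains all or
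none of the three columns owned by $T_k$. Let $J$ be the set of those $k$ whose columns
are chosen. The equations $\Delta_{\pm e}=0$ say that $J$ is an exact cover, and in that
case $\Delta_0=0$ as well. The columns owned by $T_k$ have $4|T_k|+9$ cells, which is odd.
Hence $(-1)^{|I|}=(-1)^{|J|}$, and $A$ has property (a).

Now define
\[
 N=1+\sum_{t,g}|(t+g)A_{tg}|+\sum_t|t\,b_t|,\qquad
 \widehat A_{tg}=(N+t+g)A_{tg},\qquad \widehat b_t=(N+t)b_t.
\]
The matrices $A$ and $\widehat A$ have the same cells, and $\sum_t\widehat b_t=0$. The defects
of $I$ for the new data are
\[
 \widehat\Delta_t=(N+t)\Delta_t+\sum_{g:\,(t,g)\in I}gA_{tg},\qquad
 \widehat\Gamma_g=(N+g)\Gamma_g+\sum_{t:\,(t,g)\in I}tA_{tg}.
\]
If $I$ is balanced for $A$, then it is a union of triples of columns, and
\eqref{eq:moments} shows that it is balanced for $\widehat A$.

Conversely, suppose only that $\widehat\Delta$ and $\widehat\Gamma$ are admissible. Each
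partial sum of $\widehat\Delta$ differs by less than $N$ from $N$ times the corresponding
partial sum of $\Delta$. The same holds for $\widehat\Gamma$ and $\Gamma$. Since these are
integers, $\Delta$ and $\Gamma$ are admissible. Therefore
\begin{equation}\label{eq:potential}
 0=\sum_t\widehat\Delta_t=\sum_t t\,\Delta_t+\sum_g g\,\Gamma_g.
\end{equation}
By summation by parts, $\sum_t t\,\Delta_t$ is minus the sum of all partial sums of
$\Delta$. So it is nonnegative, and it vanishes only when $\Delta=0$. The same applies
to $\Gamma$. Equation~\eqref{eq:potential} now forces $\Delta=0$ and $\Gamma=0$. Thus $I$ is
balanced for $A$, and hence for $\widehat A$. This proves (b). It also shows that the
two matrices have the same balanced sets, which proves (a). All of the numbers used
are polynomially bounded in $m$ and $r$.
\end{proof}

\begin{theorem}\label{thm:main}
For each $F\in\GapP$, a polynomial-time algorithm converts $\xi$ into a unary triple
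$(\alpha,\lambda,d)$ such that $\alpha$ has positive parts and exactly one ascent, and
\[
 K_{\lambda,\alpha}(q)=F(\xi)\,q^d+(\text{terms of higher degree}).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cover} and then Lemma~\ref{lem:rigid}. Number the cells of
$\widehat A$ as $1,\ldots,n$, and let $f_p$ be the entry in cell $p$. Let $Q$ be the largest
of the numbers $|f_p|$ and $|\widehat b_t|$. We use Lemma~\ref{lem:kostka} twice. Grouping the
cells by rows, in increasing order and with targets $\widehat b_t$, gives $\kappa$ and $u$.
Grouping them by columns, in \emph{decreasing} order and with targets $0$, gives $\pi$ and
$v$. We have $|\kappa|=\sum_p u_p$ and $|\pi|=\sum_p v_p$, and both are polynomially bounded.

For a set $I$ of cells, let $f_I$ agree with $f$ on $I$ and vanish elsewhere. By
Lemma~\ref{lem:oneascent}, a layout with one ascent realizes
\[
 \sum_I(-1)^{|I|}\,\bigl(x^{u+f_I},s_\kappa(X)\bigr)\,\bigl(y^{v-f_I},s_\pi(Y)\bigr).
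\]
The first pairing vanishes unless the row defects $\widehat\Delta$ are admissible. The second
vanishes unless the reversal of $-\widehat\Gamma$ is admissible, which is equivalent to
admissibility of $\widehat\Gamma$. By Lemma~\ref{lem:rigid}(b), only balanced sets contribute.
For these sets both pairings equal $1$. By Lemma~\ref{lem:rigid}(a), the sum is
$\cov(\mathcal{T})=F(\xi)$.
\end{proof}

\subsection{Ascents of Height Two}

The ascent in Theorem~\ref{thm:main} is tall. For binary input, the smallest height
not covered by Section~\ref{subsec:positive} is enough. Write $[k]=1+q+\cdots+q^{k-1}$.

\begin{lemma}\label{lem:product}
For $p\geq2$, let $\alpha=((p-1)^n,(p+1)^n)$ and $\lambda=(p^{2n})$. Then
$K_{\lambda,\alpha}=q^{\binom n2}\prod_{k=1}^n(q^k-1)$.
\end{lemma}
\begin{proof}
Moving $\Hop_{p+1}$ to the left by~\eqref{eq:comm}, we find
\begin{align*}
 \Hop_{p-1}^k\Hop_{p+1}
 &=q^k\Hop_{p+1}\Hop_{p-1}^k+(q-1)\sum_{j=0}^{k-1}q^j\,\Hop_{p-1}^{k-1-j}\Hop_p^2\Hop_{p-1}^j\\
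 &=q^k\Hop_{p+1}\Hop_{p-1}^k+q^{k-1}(q^k-1)\,\Hop_p^2\Hop_{p-1}^{k-1}.
\end{align*}
Apply this inside $\Hop_p^{2(n-k)}\Hop_{p-1}^k\Hop_{p+1}^k(1)$. In the first term,
$\Hop_{p+1}$ moves past the copies of $\Hop_p$ at the cost of a power of $q$. That term
does not contain $s_\lambda$, because the case $i=1$ of~\eqref{eq:flow} shows that
$K_{\lambda,\beta}=0$ when $\beta_1>\lambda_1$. Repeat for $k=n,n-1,\ldots,1$, and use
$K_{\lambda,\lambda}=1$.
\end{proof}

We also need one case of the three-row formula of Loehr and Warrington
\cite[Sec.~4.2]{LW}: for $1\leq N\leq p$,
\begin{equation}\label{eq:three}
 K_{(p+N-1,\,p,\,p-N+1),(p,p,p)}=q^{N-1}[N].
\end{equation}

\begin{theorem}\label{thm:two}
For each $F\in\GapP$, a polynomial-time algorithm converts $\xi$ into a binary triple
$(\alpha,\lambda,d)$ with $c(\alpha,\lambda,d)=F(\xi)$, such that $\alpha$ has exactly one
ascent and $\alpha_j\leq\alpha_i+2$ for all $i<j$.
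\end{theorem}
\begin{proof}
Take $\mathcal{T}$ from Lemma~\ref{lem:cover}, and let $n$ be the even member of
$\{r,r+1\}$. As in the usual reduction to subset sum, put
\[
 \tau=n^2\sum_{e=1}^m(r+1)^e,\qquad N_k=n^2\sum_{e\in T_k}(r+1)^e\quad(1\leq k\leq r).
\]
If $n=r+1$, put $N_n=\tau+n^2$. No carries occur in base $r+1$, so the coefficient of
$q^\tau$ in $\prod_{k=1}^n(1-q^{N_k})$ is $\cov(\mathcal{T})$.

Let $p_k=2(n+1-k)\max_jN_j$ for $0\leq k\leq n$. Begin $\alpha$ with
$((p_0-1)^n,(p_0+1)^n)$, and begin $\lambda$ with $(p_0^{2n})$. For $k=1,\ldots,n$, append
$(p_k,p_k,p_k)$ to $\alpha$ and $(p_k+N_k-1,\,p_k,\,p_k-N_k+1)$ to $\lambda$. Then $\lambda$ is a
partition and $\alpha$ has the stated form. By Lemma~\ref{lem:factor},
Lemma~\ref{lem:product}, and~\eqref{eq:three},
\[
 K_{\lambda,\alpha}=q^{\eta}\,[1][2]\cdots[n]\prod_{k=1}^n(1-q^{N_k}),\qquad
 \eta=\binom n2+\sum_{k=1}^n(N_k-1).
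\]
The polynomial $[1][2]\cdots[n]$ has constant term $1$ and degree less than $n^2$, while
$\tau$ and all $N_k$ are multiples of $n^2$. So we may take $d=\eta+\tau$.
\end{proof}

\subsection{Application to Cancellation-Free Formulas}

By~\eqref{eq:CB}, the following conclusions hold equally for the coefficients of
$C_\alpha$ (after removing the global sign) and of $B_\alpha$ (after reversing $\alpha$).
The argument for part (b) is that of Ogiwara and Hemachandra~\cite{OH} on closure
properties of $\shP$.

\begin{corollary}\label{cor:main}
Consider $c(\alpha,\lambda,d)$ on all compositions in unary; or on compositions with one
ascent in unary; or on the compositions of Theorem~\ref{thm:two} in binary. In each case:
\begin{enumerate}
\item[(a)] Testing $c=0$ is $\CeP$-complete, and testing $c>0$ is $\PP$-complete.
\item[(b)] There is a cancellation-free formula for $c$ if and only if $\UP=\PP$.
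\item[(c)] If $|c|\in\shP$, then $\NP=\coNP=\PP$.
\item[(d)] If some $\shP$ function has the same zeros as $c$, then the polynomial hierarchy
collapses to its second level.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case $c\in\GapP$, and every $F\in\GapP$ is $c$ composed with a polynomial-time
map. This gives (a).

If $c^+\in\shP$, then $F^+\in\shP$ for all $F\in\GapP$. The indicator function
$F^+-(F-1)^+$ of $\{F>0\}$ is then in $\GapP$. It equals its own positive part, so it is
in $\shP$. Thus $\PP=\UP$. Conversely, if $\PP=\UP$, then each true statement
$c(\alpha,\lambda,d)\geq j$ has a unique certificate. So $c^+$ counts the pairs consisting
of an integer $j\geq1$, written in binary, and such a certificate. The same argument
applies to $-c$, which proves (b).

If $|c|\in\shP$, then $|F|\in\shP$ for all $F\in\GapP$. The function $|F|-|F-1|+1$ is then
a nonnegative member of $\GapP$, so it is in $\shP$. It is nonzero exactly when $F>0$.
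Hence $\PP\subseteq\NP$, which proves (c).

The hypothesis of (d) gives $\CeP=\coNP$ by (a). This equality collapses the hierarchy
to its second level; see~\cite{IPP}.
\end{proof}

So, unless the polynomial hierarchy collapses, no polynomial-time involution makes
the abacus-history formula cancellation-free for all compositions with one ascent,
and no other model does so either. Part (b) shows that a complexity hypothesis cannot
be avoided in this conclusion. The restriction on the number of ascents is sharp by
the charge formula. The restriction on their height in Theorem~\ref{thm:two} is sharp by
Section~\ref{subsec:positive}.

These results place no obstacle in the way of the involution for partitions requested
in~\cite{LW}. We have proved the height threshold only for binary input, and we do not
know whether Theorem~\ref{thm:two} holds in unary, even with $2$ replaced by a larger
constant. We also leave open whether one misplaced part is enough, that is, whether
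the functions $\Hop_m(H_\mu)$ with $\mu$ a partition are already universal.

\section{Appendix: Signed Exact Covers}\label{sec:app}

We prove Lemma~\ref{lem:cover}. Write $F=F_0-F_1$ with $F_0,F_1\in\shP$. The usual
simulation of polynomial-time computations by circuits produces from $\xi$, in
polynomial time, a circuit of two-input NAND gates with input wires $z_0,z_1,\ldots,z_k$,
which accepts exactly $F_i(\xi)$ assignments with $z_0=i$. Thus $F(\xi)$ is the sum of
$(-1)^{z_0}$ over the accepted assignments.

Each gate $G$ has three slots, two for its inputs and one for its output, and each slot
is attached to a wire. The ground set has one element for each wire, one element for
each gate, and elements $(G,i,0)$ and $(G,i,1)$ for each slot $i$ of each gate $G$. We
use two kinds of sets.
\begin{itemize}
\item For each wire $z$ and each value $\beta\in\{0,1\}$, take the set consisting of $z$ and
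all $(G,i,\beta)$ such that slot $i$ of $G$ is attached to $z$. For the output wire of the
circuit, omit the set with $\beta=0$.
\item For each gate $G$ and each row $(\beta_1,\beta_2,\beta_3)$ of its truth table, take the
set consisting of $G$ and the three elements $(G,i,1-\beta_i)$.
\end{itemize}
Every element lies in at least one of these sets. An exact cover selects one value for
each wire and one row for each gate. It covers the two elements of a slot exactly once
precisely when the wire and the gate agree at that slot. So exact covers correspond
bijectively to accepted assignments. They all have the same size $N$, the number of wires
plus the number of gates.

To introduce the sign, add a new element $*$ and a new set $\{*\}$. Also insert $*$ into
the set for the wire $z_0$ with value $\beta\equiv N\pmod 2$. The cover belonging to an
assignment now has size $N$ if $z_0=\beta$, and size $N+1$ otherwise. In both cases its size
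has the parity of $z_0$. Therefore $\cov(\mathcal{T})=F(\xi)$.

\end{document}
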